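# Universal synthetic gauge fields from two-color dressing of Rydberg-atom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressing a Rydberg-atom array with several laser colors creates tunable gauge fluxes for dilute excitations, using three or four colors on selected lattices. Here, we prove that two colors suffice for a much larger task. With uniform intensities and one static phase per atom, they reproduce any finite-range matrix of complex hopping amplitudes for hard-core bosons, on any planar array and at any filling. A common detuning and a weak intensity trim add a density interaction of adjustable strength, including zero, and arbitrary on-site potentials. The error in local observables can be made arbitrarily small with a drive that is independent of the number of atoms. Two is the smallest possible number of colors. Programming $z$ bonds per atom to accuracy $\eta$ takes a drive strength $\eta^{-O(z)}$, and no scheme with a fixed number of colors can avoid an exponent linear in $z$. For the square lattice, we also give a closed-form three-color layout that needs a much weaker drive and yields arbitrary flux patterns at any filling.

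---

Interacting bosons in a gauge field can form fractional quantum Hall states and chiral spin liquids. A quantum simulator for these phases must supply a programmable flux, operate at finite density, and offer interactions that do not overwhelm the hopping.

In Rydberg-atom arrays, complex hopping can be obtained from dipolar spin-orbit coupling [1], laser-assisted exchange [2], or local light shifts in a tailored geometry [3]. Wu *et al.* [4] showed that multicolor dressing controls the flux plaquette by plaquette. Each color opens one hopping channel, and their layouts use four colors for the square and honeycomb lattices and three for the triangular lattice. Their many-body Hamiltonian requires well-separated excitations, and its density interaction exceeds the hopping by about two orders of magnitude. Later work gained flexibility through time-dependent control: site-resolved pulse sequences [5], windowed drives on sub-ensembles [6], or switching between phase patterns [7]. For optical lattices, Nixon *et al.* [8] used local modulation at one frequency to tune individual bonds in chains and Lieb lattices, and the flux of a three-site plaquette.

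Here, we show that two continuous-wave colors and a single static phase per atom program the amplitude and phase of every bond in an arbitrary array, at any filling. A parameter count seems to forbid this, because an atom with $z$ bonds carries about $z$ real couplings. Strong dressing evades the count. It makes the hopping a rapidly oscillating function of the phase difference between two atoms, so that one phase can meet many conditions at once.

We consider $N$ atoms in a plane, with distances $r_{ij}\ge1$ in units of a minimal spacing $d$. Each atom has a ground state $|g\rangle$ and a Rydberg state $|r\rangle$. Color $A$ has Rabi frequency $\Omega_A$ and detuning $\Delta$. Color $B$ has Rabi frequency $\Omega_B$, a frequency offset $\nu$ from $A$, and a relative phase $\chi_i$ at atom $i$. In the frame of color $A$, the Hamiltonian of Ref. [4] becomes

$$
H(t)=\frac12\sum_i\big[\mathbf B(\nu t+\chi_i)\cdot\boldsymbol\sigma_i+m_i\sigma_i^x\big]+\sum_{i<j}\frac{V}{r_{ij}^6}P_iP_j ,\tag{1}
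$$

with $\mathbf B(s)=(\Omega_A+\Omega_B\cos s,\ \Omega_B\sin s,\ \Delta)$, $P_i=|r_i\rangle\langle r_i|$, and $V>0$. The $m_i$ are optional small trims of $\Omega_A$.

We encode the bosons in the dressed states $|\pm\rangle=(|r\rangle\pm|g\rangle)/\sqrt2$, which a global $\pi/2$ pulse maps to the bare states. With $b_i^\dagger=|+_i\rangle\langle-_i|$ and $n_i=b_i^\dagger b_i$, the target is

$$
H_T=\sum_{i<j}\big(J_{ij}b_i^\dagger b_j+\mathrm{H.c.}\big)+\sum_{i<j}\frac{U}{r_{ij}^6}n_in_j+\sum_i\mu_in_i .\tag{2}
$$

The complex $J_{ij}$ and real $\mu_i$ are arbitrary, subject only to

$$
|J_{ij}|\le J r_{ij}^{-6},\qquad |\mu_i|\le J,\qquad 0\le U\le J
$$

for some scale $J$. This family contains every finite-range hopping model with every flux pattern.

The mechanism is as follows. A strong color $A$ turns the van der Waals interaction into an exchange of dressed excitations, as a strong transverse field does for trapped ions [9]. The beat with color $B$ modulates the dressed splitting $|\mathbf B|$. Its first harmonic has modulation index $K\simeq\Omega_B/\nu$. Because $|\mathbf B|$ is nonlinear in the fields, there is also a second harmonic, measured by $M\simeq\Omega_B^2/(4\Omega_A\nu)$. For $K\gg M$, the time-averaged hopping is

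$$
J^{\rm eff}_{ij}\simeq\frac{V}{4r_{ij}^6}\,\mathcal J_0\!\Big(2K\sin\frac{\chi_i-\chi_j}{2}\Big)\,e^{-iM\sin(\chi_i-\chi_j)},\tag{3}
$$

where $\mathcal J_n$ denotes a Bessel function.

The Bessel factor is familiar from lattices driven with site-dependent phases [8,10], and asymmetric waveforms are a known source of Peierls phases [11]. What matters here is that the Peierls phase in Eq. (3) is nonlinear in $\chi_i-\chi_j$, so it does not cancel around a loop. For example, the phases $(0,2\pi/3,4\pi/3)$ on an equilateral triangle give equal hopping strengths and a flux $-3\sqrt3M/2$ modulo $\pi$.

Our main result is that Eq. (1) is universal for the family (2). Below, $C$ denotes absolute constants, and $C_R$ denotes constants that depend only on $R$. Fix a control range $R\ge1$ and a tolerance $0<\eta<1/2$. Consider arrays in which each atom has at most $z$ others within distance $R$, where $1\le z\le9R^2$. *There are global settings, depending only on $R,z,\eta,J,U$ and obeying*

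$$
V,\ \nu,\ \Omega_A,\ \Omega_B,\ \Delta\ \le\ C_R\,\eta^{-Cz}J,\tag{4}
$$

*with the following property. For every such array and every target (2), there are phases $\chi_i$ and trims $|m_i|\le CV$ for which the exact propagator $\mathcal U(t)$ of Eq. (1) satisfies*

$$
\big\|\mathcal U^\dagger O\,\mathcal U-\mathcal U_T^\dagger O\,\mathcal U_T\big\|\le C\varepsilon\,k\,\|O\|\,e^{CJt},\qquad \varepsilon=\eta+\frac1R,\tag{5}
$$

*for all $t\ge0$ and every operator $O$ acting on $k$ atoms. Here $\mathcal U_T=Z(t)e^{-iH_Tt}Z^\dagger(0)$, and $Z(t)=e^{-i\sum_i\theta_i(t)n_i}$ is a known gauge transformation. The trims vanish if $U=0$ and all $\mu_i=0$. The term $1/R$ is absent if no pair is farther apart than $R$.*

Equation (5) is an operator bound and does not contain $N$. It therefore holds for every initial state, at every filling, in arrays of any size. The full van der Waals tail is included, and its unwanted hopping is removed as $\varepsilon\to0$. The gauge factors drop out when occupation patterns are prepared and densities are measured.

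The proof is given in Secs. I–III of the Supplemental Material. Its central step assigns the phases one atom at a time. For large $K$ and $M$, each bond to an earlier atom depends on two fast angles, $2K\sin[(\chi_i-\chi_j)/2]$ and $M\sin(\chi_i-\chi_j)$. The first sets the amplitude through a Stückelberg-type interference [12], and the second sets the Peierls phase. As $\chi_i$ varies, all these angles come close to any prescribed values simultaneously, provided the earlier phases avoid certain integer relations. We show that the relations can always be avoided, so the assignment never gets stuck and its cost does not accumulate with $N$.

The resources are optimal in two respects (Sec. IV). First, a single color cannot produce chiral transport at any dressing strength, so two colors is the minimum. Second, consider any scheme with $q$ colors, free local amplitudes and phases, and free light shifts. To program a cluster of $z+1$ atoms to accuracy $\eta$, it needs a largest frequency

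$$
\Omega_{\max}\ge c'J\,\eta^{-\frac12\left(\frac{z}{3q+8}-1\right)},\tag{6}
$$

with $c'>0$ independent of $\eta$. The exponent in Eq. (4) is thus optimal up to a constant factor.

The phases can be written with one phase mask. Alternatively, the two colors can be counter-propagating plane waves along the normal to the array. Then $\chi_i$ is set by the height of atom $i$, as in the position-controlled rotations of Ref. [13]. Heights within a quarter wavelength $\lambda/4$ suffice. They change each interaction by a relative amount $O(\lambda^2/d^2)$, which adds to $\varepsilon$. For pure hopping models, no dressing light then needs to address individual atoms.

The general construction requires drives far beyond present lasers. On the square lattice, one more color removes most of this cost (Sec. V). Let color $A$ dress all atoms. Add color $B$, with offset $\nu$, on one sublattice and color $C$, with offset $\sqrt2\nu$, on the other. Adjust $\Omega_A$ so that the mean dressed splitting rises by $\nu$ on odd columns and by $\sqrt2\nu$ on odd rows. Photon-assisted tunneling [14] then gives a uniform nearest-neighbor hopping, a density interaction, and plaquette fluxes

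$$
\begin{gathered}
J=\tfrac14(1-c^2)\mathcal J_0(1)\mathcal J_1(1)V\approx0.084\,(1-c^2)V,\qquad U=c^2V,\\
\Phi_{x,y}=(-1)^x\big(\chi_{x,y+1}+\chi_{x+1,y+1}-\chi_{x,y}-\chi_{x+1,y}\big),
\end{gathered}\tag{7}
$$

where $0\le c<1$ is set by the detuning. Every flux pattern and every ratio $U/J\ge0$ can be reached. Diagonal hopping cancels, and longer hoppings are each below $0.05J$. With these retained in $H_T$, Eq. (5) holds for any small $\varepsilon$ at Rabi frequencies $O(V/\varepsilon^2)$. This layout uses one color fewer than Ref. [4] and works at any filling. At $c=0$ it has $V/J\approx12$, compared with several hundred or more for the lattice parameters of Ref. [4].

In conclusion, two colors are necessary and sufficient to program arbitrary gauge fields and hopping amplitudes in a Rydberg array, at any filling and with a size-independent error. These results concern the ideal model (1), with fixed two-level atoms and no decay. The dressed atoms have a large Rydberg population, so the post-selection of Ref. [4] does not carry over directly. The local Rabi frequencies must be accurate on the scale of $J$, and the two-color phases to an inverse power of $K$. Our cost is polynomial in $1/\eta$ at fixed $R$, but grows faster when the tail is also removed by increasing $R$. Lowering that cost, and controlling the density interaction bond by bond, remain open.

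---

# Supplemental Material

Section I derives the effective Hamiltonian. Section II constructs the phases. Section III bounds the many-body error and completes the proof of Eqs. (4) and (5). Section IV proves the lower bounds, and Sec. V treats the three-color layout.

Multiples of the identity are dropped from Hamiltonians. For a sum $A=\sum_XA_X$ of terms acting on sets $X$ of atoms, we use the local norm

$$
\|A\|_*=\max_i\sum_{X\ni i}\|A_X\|.
$$

At most $9r^2$ atoms lie within distance $r\ge1$ of a given atom. Hence, for $s=3$ and $s=6$, we have $\sum_jr_{ij}^{-s}\le C$ and $\sum_{j:\,r_{ij}>R}r_{ij}^{-s}\le CR^{2-s}$.

## I. Effective Hamiltonian

### A. Drive parameters

All settings are fixed by one large number $M$. Define

$$
K=M^6,\quad V=4\sqrt{\pi K}\,J,\quad \nu=KV,\quad \rho=\frac{4M}{K},\quad W=\frac{K\nu}{\rho},\quad c=\sqrt{U/V}.\tag{S1}
$$

Choose $\Delta=cW$, and choose $\Omega_A\ge\Omega_B>0$ such that

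$$
\Omega_A^2+\Omega_B^2=(1-c^2)W^2,\qquad \Omega_A\Omega_B=\rho W^2 .
$$

This is possible for large $M$, since $c\le M^{-3/2}$ and $\rho=4M^{-5}$. All frequencies are at most $W=\sqrt\pi M^{20}J$.

The dressed splitting is $|\mathbf B(s)|=W\sqrt{1+2\rho\cos s}$. Let $\bar W$ be its mean, and let $\Theta$ be the periodic, zero-mean solution of $\nu\Theta'=|\mathbf B|-\bar W$. Expanding the square root gives, uniformly in $s$,

$$
\Theta(s)=K\sin s-\frac M2\sin2s+O(M^2/K).\tag{S2}
$$

The ratio $\bar W/\nu=\frac14M^{11}[1+O(\rho^2)]$ is continuous in $M$. For any large $M_0$, we can therefore choose $M\in[M_0,2M_0]$ with

$$
\bar W/\nu\in\mathbb Z+\tfrac14 .\tag{S3}
$$

The value of $M_0$ is fixed in Sec. II.

### B. Rotating frame

Let $S(s)$ be the spin rotation that takes $\hat{\mathbf x}$ to the direction of $\mathbf B(s)$ along the shortest arc. Let $S_0$ do the same for the direction $(\sqrt{1-c^2},0,c)$. Since $\Omega_B=O(\rho W)$,

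$$
S(s)=S_0+O(\rho),\qquad S'(s)=O(\rho),\qquad S_0=1+O(c).
$$

Using $\sigma^x=2n-1$ and $\sigma^z=b+b^\dagger$, we find

$$
\begin{aligned}
S_0^\dagger PS_0&=\tfrac12(1-c)+cn+\tfrac12\sqrt{1-c^2}\,(b+b^\dagger),\\
S_0^\dagger\sigma^xS_0&=\sqrt{1-c^2}\,(2n-1)-c\,(b+b^\dagger).
\end{aligned}\tag{S4}
$$

Put $\mathcal S(t)=\bigotimes_iS(\nu t+\chi_i)$ and $\theta_i(t)=\bar Wt+\Theta(\nu t+\chi_i)$, which defines $Z(t)$. Write the exact propagator as

$$
\mathcal U(t)=\mathcal S(t)Z(t)\,\mathcal U_I(t)\,Z^\dagger(0)\mathcal S^\dagger(0).\tag{S5}
$$

Because $\dot\theta_i=|\mathbf B(\nu t+\chi_i)|$, the strong drive cancels exactly. The generator of $\mathcal U_I$ is

$$
H_I=Z^\dagger\Big[\mathcal S^\dagger\Big(\sum_i\frac{m_i}2\sigma_i^x+\sum_{i<j}\frac{V}{r_{ij}^6}P_iP_j\Big)\mathcal S-i\mathcal S^\dagger\dot{\mathcal S}\Big]Z ,\tag{S6}
$$

where $Z^\dagger b_i^\dagger Z=e^{i\theta_i}b_i^\dagger$. We choose the trims

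$$
m_i=\frac{1}{\sqrt{1-c^2}}\Big[\mu_i-\frac{c(1-c)}2\sum_{j\ne i}\frac{V}{r_{ij}^6}\Big].\tag{S7}
$$

They are $O(V)$ and vanish when $U=\mu_i=0$. The Hamiltonian $H_I$ contains only one- and two-atom terms. It has period $8\pi/\nu$ by Eq. (S3), and $\|H_I\|_*=O(V+\rho\nu)=O(MV)$.

### C. Time average

Let $\bar H$ be the time average of $H_I$. A term that changes the boson number carries $e^{\pm i\bar Wt}$ or $e^{\pm2i\bar Wt}$, multiplied by a function of period $2\pi/\nu$. By Eq. (S3), it averages to zero exactly.

The last term of Eq. (S6) contributes only $O(\rho^2\nu)$ per atom. Indeed, $S'$ has zero mean, so $S^\dagger S'$ has the same mean as $(S-S_0)^\dagger S'$. Replacing $S$ by $S_0$ in the other terms costs $O(\rho V)$ in local norm. Both errors are $O(M^2V/K)=O(J/M)$.

Equations (S4) and (S7) then give the density interaction and on-site potentials of Eq. (2). The hopping is

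$$
J_{ij}^{\rm eff}=\frac{(1-c^2)V}{4r_{ij}^6}\,\Gamma(\chi_i-\chi_j),\qquad
\Gamma(\delta)=\int_0^{2\pi}\frac{ds}{2\pi}\,e^{i[\Theta(s+\delta/2)-\Theta(s-\delta/2)]}.\tag{S8}
$$

Set $\xi=2K\sin(\delta/2)$ and $\zeta=M\sin\delta$. By Eq. (S2), the exponent is $i(\xi\cos s-\zeta\cos2s)+O(M^2/K)$. Now write

$$
e^{-i\zeta\cos2s}=e^{-i\zeta}\,[1+w(s)\sin s],\qquad w(s)=\frac{e^{2i\zeta\sin^2s}-1}{\sin s}.
$$

The first term in the bracket integrates to $e^{-i\zeta}\mathcal J_0(\xi)$. The function $w$ is smooth and periodic, with $|w'|\le6|\zeta|$. One integration by parts bounds the second term by $6|\zeta/\xi|\le6M/K$, and it vanishes if $\xi=0$. Thus, uniformly in $\delta$,

$$
\Gamma(\delta)=\mathcal J_0\big(2K\sin\tfrac\delta2\big)\,e^{-iM\sin\delta}+O(M^2/K).\tag{S9}
$$

This is the precise form of Eq. (3). Its remainder again contributes $O(J/M)$ to the local norm.

## II. Tunability of the model

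### A. Choice of the phases

For $0<|\delta|\le\pi$, define

$$
F(\delta)=a(\delta)\cos\!\Big(2K\big|\sin\tfrac\delta2\big|-\frac\pi4\Big)e^{-iM\sin\delta},\qquad a(\delta)=\big|\sin\tfrac\delta2\big|^{-1/2}\ge1 .
$$

Fix an absolute constant $c_0>0$ such that $2c_0\sum_jr_{ij}^{-6}\le\pi/2$ for every array.

**Lemma 1.** *There is an $M_0\le C_R\eta^{-Cz}$ with the following property. Let $K\ge M\ge M_0$, and prescribe complex numbers $|w_{ij}|\le1$ for all pairs $j<i$ with $r_{ij}\le R$. Then there are phases $\chi_i\in[0,\pi]$ such that*

(a) *$|\chi_i-\chi_j|\ge c_0r_{ij}^{-6}$ for all pairs;*

(b) *$|F(\chi_i-\chi_j)-w_{ij}|\le C\eta\,r_{ij}^3$ for all pairs $j<i$ with $r_{ij}\le R$.*

*Proof.* Let $D$ be the smallest positive integer such that

$$
e^{-D\eta^2/4}\le f/4,\qquad\text{where } f=(2D+1)^{-2z}.
$$

Then $D\le C_R\eta^{-3}$. With sufficiently large absolute constants $C_1$ and $C_2$, define

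$$
R'=\frac{C_1R^3}{\sqrt{\eta f}},\qquad \ell=\frac{\pi}{20R'^2},\qquad \gamma=\frac{\ell f}{24\pi z(2D+1)^z},\qquad M_0=\frac{C_2}{\gamma(\ell f)^4}.\tag{S10}
$$

These satisfy $\ell\le\eta R^{-6}$ and $C_2R^6/\eta\le M_0\le C_R\eta^{-Cz}$.

We assign $\chi_1,\chi_2,\dots$ in order. Besides (a) and (b), we maintain a nondegeneracy condition:

(c) For every atom $l$, consider the already assigned atoms $j\ne l$ within distance $R$ of $l$. For every nonzero integer vector $(p_j)$ on these atoms with $|p_j|\le D$,

$$
\Big|\sum_jp_je^{i\chi_j}\Big|\ge\gamma\qquad\text{and}\qquad\Big|\sum_jp_je^{i\chi_j/2}\Big|\ge\gamma .
$$

Suppose the atoms before $i$ have been assigned. We look for $\chi_i=\chi$.

*Step 1: a free interval.* For each earlier atom $j$ within distance $R'$ of $i$, remove the set $|\chi-\chi_j|<c_0r_{ij}^{-6}$ from $[0,\pi]$. What remains has length at least $\pi/2$ and consists of at most $10R'^2$ intervals. It therefore contains an interval $I$ of length $\ell$.

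Label the earlier atoms within distance $R$ by $j=1,\dots,n$, where $n\le z$. On $I$, each difference $\chi-\chi_j$ has a fixed sign $\varsigma_j$. Moreover $a(\chi-\chi_j)\le Cr_{ij}^3$ there. Since $|d\ln a/d\delta|\le1/(2|\delta|)$ and $\ell\le\eta R^{-6}$, this envelope varies over $I$ by a relative amount $O(\eta)$.

*Step 2: the target angles.* Let $\chi_*$ be the midpoint of $I$. Choose $\alpha_j$ with $a(\chi_*-\chi_j)\cos\alpha_j=|w_{ij}|$, which is possible because $a\ge1$. Put

$$
u_j=2K\varsigma_j\sin\frac{\chi-\chi_j}{2}-\frac\pi4-\alpha_j,\qquad v_j=M\sin(\chi-\chi_j)+\arg w_{ij}.
$$

Call $\chi\in I$ *good* if all $u_j$ and $v_j$ lie within $\eta$ of $2\pi\mathbb Z$. By Step 1, every good point satisfies (b).

*Step 3: many points are good.* Consider

$$
T(\chi)=\prod_{j=1}^n\cos^{2D}\frac{u_j}2\,\cos^{2D}\frac{v_j}2=\sum_{p,p'}T_{pp'}\,e^{i(p\cdot u+p'\cdot v)} ,
$$

where $|p_j|,|p'_j|\le D$. The coefficients are nonnegative and sum to one. Also $T_{00}\ge f$, because $4^{-D}\binom{2D}{D}\ge(2D+1)^{-1}$.

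For $(p,p')\ne0$, the phase $\psi=p\cdot u+p'\cdot v$ has the form

$$
\psi(\chi)=\text{const}+A_1\sin(\chi/2+\varphi_1)+A_2\sin(\chi+\varphi_2),
$$

with $A_1=2K|\sum_j\varsigma_jp_je^{i\chi_j/2}|$ and $A_2=M|\sum_jp'_je^{i\chi_j}|$. Condition (c) for $l=i$ gives $A:=A_1+A_2\ge M\gamma\ge1$.

We use van der Corput's lemma [15]. It states that if $|\psi^{(m)}|\ge L$ on an interval, with $\psi'$ monotone when $m=1$, then $|\int e^{i\psi}|\le C_mL^{-1/m}$ on that interval.

The function $\psi'$ solves $(\partial^2+1)(4\partial^2+1)\psi'=0$. It is thus determined linearly, in a translation-invariant way, by the values of $\psi',\dots,\psi^{(4)}$ at any one point. So at every point one of these four derivatives has modulus at least $A/C$. All derivatives are bounded by $A$, and $\psi''$ has at most four zeros in $[0,\pi]$. Hence $I$ splits into an absolutely bounded number of intervals on which van der Corput's lemma applies with some $m\le4$ and $L=A/(2C)$. This gives

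$$
\Big|\int_Ie^{i\psi}d\chi\Big|\le C(M\gamma)^{-1/4}\le\frac{\ell f}4 .
$$

It follows that $\int_IT\,d\chi\ge3\ell f/4$. We have $T\le1$ everywhere, and $T\le\cos^{2D}(\eta/2)\le e^{-D\eta^2/4}\le f/4$ at points that are not good. The good set therefore has length at least $\ell f/2$.

*Step 4: few points are forbidden.* Enforcing (a) for earlier atoms beyond $R'$ removes a length of at most $CR'^{-4}\le\ell f/8$.

The new instances of (c) involve the at most $z$ atoms $l$ near $i$ and vectors with $p_i\ne0$. There are at most $z(2D+1)^z$ of them. Two values $\chi,\chi'$ that violate the first inequality for the same vector obey $|e^{i\chi}-e^{i\chi'}|<2\gamma$, so $|\chi-\chi'|<\pi\gamma$. The second inequality similarly excludes a length of at most $2\pi\gamma$. In total, (c) removes at most $3\pi\gamma z(2D+1)^z=\ell f/8$.

A set of length at least $\ell f/4$ remains. Any of its points preserves (a), (b), and (c), which completes the induction. ∎

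### B. Matching the target

Apply Lemma 1 with $w_{ij}=J_{ij}r_{ij}^6/J$, where $J_{ji}=J_{ij}^*$. For $\xi>0$ we use the standard estimates

$$
|\mathcal J_0(\xi)|\le\sqrt{\frac2{\pi\xi}},\qquad \mathcal J_0(\xi)=\sqrt{\frac2{\pi\xi}}\Big[\cos\Big(\xi-\frac\pi4\Big)+O(1/\xi)\Big].
$$

For $r_{ij}\le R$, condition (a) gives $|\xi|\ge2Kc_0/(\pi R^6)\ge1/\eta$. Since $V/4=\sqrt{\pi K}J$, the leading term of Eq. (S9) produces the hopping

$$
Jr_{ij}^{-6}\big[F(\chi_i-\chi_j)+O(\eta r_{ij}^3)\big]=J_{ij}+O(\eta Jr_{ij}^{-3}).
$$

For $r_{ij}>R$, the same term is at most $Jr_{ij}^{-6}a(\chi_i-\chi_j)\le CJr_{ij}^{-3}$ by (a), and the target obeys this bound too. These pairs contribute $O(J/R)$ to the local norm.

The factor $1-c^2$ in Eq. (S8) and the remainders of Sec. I contribute $O(J/M)=O(\eta J)$. Summing over pairs, we obtain

$$
\|\bar H-H_T\|_*\le CJ\,(\eta+1/R),\tag{S11}
$$

where the last term is absent if there are no pairs beyond $R$.

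## III. Accuracy of the many-body dynamics

Size-independent bounds for Floquet expansions and perturbed local dynamics are established tools [16,17]. We prove the version needed here, using a Lipschitz seminorm similar to that of Ref. [18].

**Lemma 2.** *Let $H_I(t)=\bar H+\dot G(t)$ with $G(0)=0$. Suppose $H_I$, $\bar H$, $G$, and $H_T$ are Hermitian sums of one- and two-atom terms, with $\|H_I\|_*,\|\bar H\|_*\le h$ and $\|G\|_*\le g\le1/4$ at all times. For $O$ acting on $k$ atoms, put $O_t=e^{iH_Tt}Oe^{-iH_Tt}$. Then*

$$
\|\mathcal U_I^\dagger O\,\mathcal U_I-O_t\|\le Ck\|O\|\Big[g+\big(gh+\|\bar H-H_T\|_*\big)\,t\,e^{8\|H_T\|_*t}\Big].\tag{S12}
$$

*Proof.* Let $\lambda_i(O)$ be the largest value of $\|[Y,O]\|$ over operators $Y$ on atom $i$ with $\|Y\|\le1$. Put $\Lambda(O)=\sum_i\lambda_i(O)$, so that $\Lambda(O)\le2k\|O\|$.

Averaging $O$ over the unitaries of atom $i$ changes it by at most $\lambda_i(O)$. After averaging over all atoms of a set $X$, it commutes with any $A_X$. Therefore

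$$
\|[A_X,O]\|\le2\|A_X\|\sum_{i\in X}\lambda_i(O),\qquad \|[A,O]\|\le2\|A\|_*\Lambda(O).\tag{S13}
$$

Let $H_{T,i}$ collect the terms of $H_T$ that contain atom $i$. The other terms commute with $Y$ and only rotate $[Y,O_t]$ unitarily. Hence

$$
\lambda_i(O_t)\le\lambda_i(O)+2\int_0^t\|[H_{T,i},O_s]\|\,ds .
$$

Summing over $i$, using Eq. (S13), and applying Grönwall's inequality gives

$$
\Lambda(O_t)\le2k\|O\|\,e^{8\|H_T\|_*t}.\tag{S14}
$$

Next write $\mathcal U_I=e^{-iG}\mathcal U'$. The generator of $\mathcal U'$ is

$$
H'=e^{iG}H_Ie^{-iG}-\int_0^1e^{iuG}\dot Ge^{-iuG}\,du .
$$

If the terms of $A$ act on at most $m$ atoms, those of $[G,A]$ act on at most $m+1$. Counting overlapping supports gives $\|[G,A]\|_*\le2(m+2)g\|A\|_*$. Starting from $m=2$, the $n$-fold commutator has local norm at most $(2g)^n\frac{(n+3)!}{3!}\|A\|_*$. Since $\|\dot G\|_*\le2h$, summing the exponential series yields

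$$
\|H'-\bar H\|_*\le3h\big[(1-2g)^{-4}-1\big]\le Cgh .
$$

Duhamel's formula gives

$$
\|\mathcal U'^\dagger O\,\mathcal U'-O_t\|\le\int_0^t\|[H'(s)-H_T,O_{t-s}]\|\,ds,
$$

which we bound by Eqs. (S13) and (S14). Finally, $\|e^{iG}Oe^{-iG}-O\|\le2kg\|O\|$. ∎

We now apply Lemma 2 to Eq. (S6), with $G(t)=\int_0^t(H_I-\bar H)\,ds$. Here $h=O(MV)$, and periodicity gives $g\le16\pi h/\nu=O(M/K)$. Thus $gh=O(M^2V/K)=O(\eta J)$. Together with Eq. (S11) and $\|H_T\|_*\le CJ$, this bounds the right side of Eq. (S12) by $C\varepsilon k\|O\|e^{CJt}$.

It remains to remove the rotations $\mathcal S$ from Eq. (S5). Their generators have local norm $O(c+\rho)=O(\eta)$. By Eq. (S13), dropping $\mathcal S(t)$ changes $O$ by $O(\eta k\|O\|)$. After $\mathcal U_I$ has been replaced by $e^{-iH_Tt}$, dropping $\mathcal S(0)$ costs $O(\eta k\|O\|e^{CJt})$ by Eqs. (S13) and (S14). The gauge transformations change neither supports nor $\Lambda$.

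This proves Eq. (5). Equation (4) follows from $W=\sqrt\pi M^{20}J$ and $M\le2M_0$.

## IV. Limits on the resources

### A. Number of colors

With one color, the Hamiltonian is static in the laser frame, whatever the local amplitudes and light shifts. Absorbing each laser phase into $|r_i\rangle$ makes it a real symmetric matrix. Its propagator is then symmetric in every real basis, including the bare and dressed product bases. The probability of moving an excitation from atom 1 to atom 2 therefore equals that of the reverse move at all times.

Now take a triangle with hopping strength $J$ and flux $\pi/2$. Its single-particle energies are $0$ and $\pm\sqrt3J$, and at $t=2\pi/(3\sqrt3J)$ the evolution is a cyclic permutation of the sites. The two probabilities are then 1 and 0. Any one-color drive misses one of them by at least $1/2$. This extends the perturbative observation of Ref. [4] to all dressing strengths.

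### B. Drive strength

We use a covering argument in the spirit of Ref. [19]. Fix a cluster of $N=z+1$ atoms, all within range $R$ of each other. Constants in this subsection may depend on the cluster and on $q$. We measure the distance between two evolutions by the largest difference of the evolved operators over $\|O\|\le1$.

The targets with $U=\mu_i=0$ have $N(N-1)$ real parameters. The map from these parameters to the evolution at time $t_0$ has an injective derivative at the origin. It is therefore bi-Lipschitz on the whole family if $Jt_0$ is a sufficiently small constant. The family thus contains at least $\eta^{-N(N-1)}/C$ evolutions with mutual distances above $4\eta$.

Consider a scheme with $q$ colors in which $V$ and all Rabi frequencies, detunings, and light shifts are bounded by $\Omega_{\max}=XJ$, with $X\ge1$. Allow also arbitrary single-atom rotations before and after the evolution. The scheme has

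$$
p=2qN+N+6N+q+1\le(3q+8)N
$$

real parameters. In units of $J$, each ranges over an interval of length $O(X)$. By Duhamel's formula, the evolution at $t_0$ is Lipschitz in each with constant $O(X)$. All attainable evolutions are hence covered by $(CX^2/\eta)^p$ balls of radius $\eta$.

Each ball comes within $\eta$ of at most one of the separated targets. Reaching all of them requires $(CX^2/\eta)^p\ge\eta^{-N(N-1)}/C$. Since $N(N-1)/p\ge z/(3q+8)$, Eq. (6) follows.

## V. Three-color implementation on the square lattice

### A. Drive parameters and error

Fix $0\le c<1$; constants in this section may depend on $c$. For small $\varepsilon$, set $\nu=V/\varepsilon$. Choose $W_*=\nu/\varepsilon+O(\nu)$ with $W_*/\nu\in\mathbb Z+1/4$, and take $\Delta=cW_*$.

Atom $i=(x,y)$ sees color $A$ and one other color. The beat frequency is $\nu_i=\nu$ if $x+y$ is even and $\nu_i=\sqrt2\nu$ otherwise. Its two Rabi frequencies are chosen as in Sec. I A, with local values $W_i$ and $\rho_i=\nu_i/W_i$ and the common detuning $\Delta$. The modulation index is then $K=1$. By continuity, we can choose $W_i=W_*[1+O(\varepsilon)]$ so that the mean splitting is

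$$
\bar W_i=W_*+\nu\,(x\bmod2)+\sqrt2\nu\,(y\bmod2).
$$

The frame of Sec. I B now has $S=S_0+O(\varepsilon)$, $S'=O(\varepsilon)$, and $\Theta(s)=\sin s+O(\varepsilon)$. Since $c$ need not be small, we define the bosons in the basis $S_0|\pm\rangle$. The trims (S7) again fix the on-site potentials, and $h=O(V)$.

Each term of $H_I$ is $e^{ipW_*t}$, with $|p|\le2$, times a periodic function of the angles $\nu t$ and $\sqrt2\nu t$. All derivatives of these functions are bounded uniformly in $\varepsilon$ and in the phases. The frequencies present are

$$
pW_*+l_1\nu+l_2\sqrt2\nu=\frac\nu4\big(l_0+4\sqrt2\,l_2\big),\qquad l_0,l_1,l_2\in\mathbb Z .
$$

They vanish only for $p=l_1=l_2=0$. Otherwise $|l_0^2-32l_2^2|\ge1$, so their modulus is at least $\nu/[C(1+|l_2|)]$.

The Fourier coefficients decay faster than any power. Integrating term by term therefore gives $g=O(V/\nu)=O(\varepsilon)$. The errors of Sec. I C are $O(\varepsilon V)$, and so is $gh$. Section III then yields Eq. (5) for the Hamiltonian computed next.

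### B. Hopping and flux pattern

The density interaction is $U=c^2V$, by Eq. (S4). The hopping from $j$ to $i$ is $(1-c^2)V/(4r_{ij}^6)$ times the time average of $e^{i(\theta_i-\theta_j)}$. Up to $O(\varepsilon)$,

$$
e^{i\theta_i}=\sum_l\mathcal J_l(1)\,e^{il\chi_i}\,e^{i(\bar W_i+l\nu_i)t}.
$$

Label the corners of a plaquette by the parities of $(x,y)$. Since $\sqrt2$ is irrational, exactly one pair of sidebands is resonant on each edge. In units of $\mathcal J_0(1)\mathcal J_1(1)\approx0.337$, the averages are:

| Hop | Average |
|---|---|
| $00\to10$ | $e^{-i\chi_{00}}$ |
| $10\to11$ | $e^{-i\chi_{10}}$ |
| $11\to01$ | $-e^{i\chi_{11}}$ |
| $01\to00$ | $-e^{i\chi_{01}}$ |

All four have the same modulus, and the phase around this loop is $\chi_{01}+\chi_{11}-\chi_{00}-\chi_{10}$. The loop runs counterclockwise when the lower-left corner $(x,y)$ has $x+y$ even, and clockwise otherwise. This gives Eq. (7).

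To realize a given flux pattern with open boundaries, set $\chi=0$ on the first row and column. Then solve Eq. (7) for $\chi_{x+1,y+1}$, one plaquette after another.

Diagonal neighbors have the same beat frequency, while their mean splittings differ by $(1\pm\sqrt2)\nu$ up to sign. This is never a multiple of the beat frequency, so their hopping vanishes.

Every other pair has $r_{ij}\ge2$. Its hopping is at most $(1-c^2)V/(4r_{ij}^6)<3Jr_{ij}^{-6}<0.05J$, as stated in the main text.
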